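# A short proof of the Barański–Karpińska dimension estimates for exponential iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barański and Karpińska estimated the Hausdorff and packing dimensions of the set of points that escape at a prescribed rate under non-autonomous iteration of exponential maps. We prove their theorem, at full strength, from three short elementary lemmas. In a separate final section we show that under their hypotheses the Hausdorff dimension is always 1 or 2. This answers a question from their paper.

## 1. Statements

Let $\lambda_n\in\mathbb C\setminus\{0\}$ and $0<a_n<b_n$ for $n\ge1$. Put $E_n(z)=\lambda_ne^z$ and $\Delta_n=\log(b_n/a_n)$. The orbit of $z$ is written $z_0=z$, $z_n=E_n(z_{n-1})$. We study
$$I=\{z\in\mathbb C:\ a_n\le|z_n|\le b_n\ \text{ for all large }n\}.$$

Let $\Pi=\prod_{n\ge1}[a_n,b_n]$. For $x\in\Pi$, or an initial segment of such an $x$, put
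$$w_n=\min(\Delta_{n+1},x_n),\qquad X_n=x_1\cdots x_n,\qquad W_n=w_1\cdots w_n,\qquad X_0=W_0=1,$$
$$\phi_n(x)=\frac{\log W_{n-1}}{\log(X_n/w_n)},\qquad \psi_n(x)=\frac{\log W_n}{\log X_n}.$$

The standing hypotheses of [BK] are the following.

- **(a)** For some $q\in(0,1)$ and all large $n$, we have $a_{n+1}\le|\lambda_{n+1}|e^{qa_n}$ and $b_{n+1}\ge|\lambda_{n+1}|e^{-qa_n}$.
- **(b)** $(a_1\cdots a_n)^{1/n}\to\infty$.
- **(c)** $\Delta_n>\Delta>0$ for all $n$.
- **(d)** $\liminf a_n>a$, where $a$ is a sufficiently large constant depending on $\Delta$ and $q$.

Our proof works with $a=\max\{80,\ 40/\Delta,\ 1/(1-q)\}$.

The main theorem of [BK] is Theorem 2 below. The other results of that paper are deduced from it and from its companion, Theorem 1. We prove both.

**Theorem 1** ([BK, Theorem 2.1]). *If $\inf a_n>0$ and $\liminf_n\big(\Delta_{n+1}/(a_1\cdots a_n)\big)^{1/n}=0$, then $\dim_HI\le1$.*

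**Theorem 2** ([BK, Theorem 2.5]). *Under (a)–(d),*
$$1+\inf_{x\in\Pi}\liminf_{n\to\infty}\phi_n(x)\ \le\ \dim_HI\ \le\ 1+\sup_{x\in\Pi}\liminf_{n\to\infty}\phi_n(x),$$
$$1+\inf_{x\in\Pi}\limsup_{n\to\infty}\psi_n(x)\ \le\ \dim_PI\ \le\ 1+\sup_{x\in\Pi}\limsup_{n\to\infty}\psi_n(x).$$

### Earlier work

For a single exponential map, McMullen's construction [Mc] shows that the escaping set has Hausdorff dimension 2. Karpińska and Urbański [KU] found dynamically defined subsets of every dimension in $(1,2)$. Bergweiler and Peter [BP] showed that arbitrarily slowly escaping points still form a set of dimension at least 1. Sixsmith [S] proved $\dim_HI=1$ for several slow rates.

The only earlier proof of Theorems 1 and 2 that I know is the original one, in Sections 4–8 of [BK]. Besides a covering argument for Theorem 1, it uses:

- the continuation of inverse branches, with uniformly bounded distortion (Lemma 6.3);
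- a lemma on inscribed triangles, whose proof is left to the reader (Lemma 6.2);
- a non-tangency assumption, later removed by perturbation (§7.4);
- two measures, one for the upper bounds and one for the lower bounds;
- an optimisation over intermediate scales for each measure (Lemmas 7.1 and 8.1).

### What is new

Of these five ingredients, only the lower-bound measure remains. The simplification comes from three observations.

1. The Hausdorff upper bound in Theorem 2 is an immediate consequence of Theorem 1. Whenever Theorem 1 does not apply, the bound equals 2.
2. The covering that proves Theorem 1 also proves the packing upper bound, if each orbit is stopped when its derivative reaches about $1/r$. Together with the first observation, this replaces all of Section 7 of [BK].
3. Both lower bounds follow from one estimate for the mass of a disc, obtained by following two orbits forward. By (b), factors $C^n$ are harmless, so uniform distortion bounds are unnecessary. The optimisation over scales reduces to the inequality $\min(1,y)\le y^t$ for $0\le t\le1$.

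The underlying covering is a variant of that in [BK, §5]. The Cantor set built from rectangles and half-annuli follows [Mc], [S] and [BK]. No result of these papers is used.

Barański and Karpińska ask, at the end of their Section 2, whether $\dim_HI$ can lie in $(1,2)$. Under their standing hypotheses it cannot. To my knowledge the following theorem is new.

**Theorem 3.** *If $\inf a_n>0$ and (b) holds, then $\dim_HI\le1$ or $\dim_HI=2$. In particular, $\dim_HI\in\{1,2\}$ under (a)–(d).*

Sections 2–4 prove Theorems 1 and 2. Section 5 proves Theorem 3 and is not needed for the others.

## 2. Preliminaries

The letter $C\ge1$ denotes a constant that may change from line to line. It never depends on $n$, $r$, $x$ or the points considered. We write $D(z,r)$ for a closed disc. We write $N_r(A)$ for the least number of sets of diameter at most $r$ that cover $A$. The Hausdorff content $\mathcal H^s_\infty(A)$ is the infimum of $\sum(\operatorname{diam}U_i)^s$ over countable covers $(U_i)$ of $A$.

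We use the following textbook facts [F, Chapter 2].

- Both dimensions are monotone, countably stable and bi-Lipschitz invariant.
- If $\mathcal H^s_\infty(A)=0$, then $\dim_HA\le s$. Also $\dim_PA\le\limsup_{r\to0}\log N_r(A)/\log(1/r)$ for bounded $A$.
- *Mass distribution principle* [F, Proposition 2.3]. Let $\mu$ be a Borel probability measure on a compact set $K$. If $\liminf_{r\to0}\log\mu(D(z,r))/\log r\ge s$ for every $z\in K$, then $\dim_HK\ge s$. The same holds with $\limsup$ and $\dim_P$.

Under (b)–(d), the $w_n$ are bounded below by a positive constant, $w_n\le x_n$, and $n=o(\log X_{n-1})$. Hence, for $x\in\Pi$ and large $n$,
$$-o(1)\le\phi_n(x)\le1,\qquad -o(1)\le\psi_n(x)\le1.\tag{1}$$
Moreover,
$$\Delta_{n+1}\ge x_n\ \text{ for all large }n\quad\Longrightarrow\quad\phi_n(x)\to1,\tag{2}$$
because then, for large $n$, we have $X_n/w_n=X_{n-1}$ and the ratio $W_{n-1}/X_{n-1}$ is constant.

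**Reduction to a compact set.** Let
$$J=\{z:\ |\operatorname{Im}z|\le2\pi,\ \ a_n\le|z_n|\le b_n\ \text{ for all }n\ge1\}.$$
Let $J^N$ be the same set for the three sequences with their first $N$ terms deleted. Then $I$ is the increasing union of the sets $(E_N\circ\dots\circ E_1)^{-1}(J^N+2\pi i\mathbb Z)$. Each of these compositions is locally biholomorphic and omits only the value $0$. So $\dim I=\lim_N\dim J^N$ for both dimensions.

Deleting initial terms preserves all our hypotheses. It also preserves the four bounds in Theorem 2. Indeed, for fixed $x$ it changes the numerators and denominators of $\phi_n$ and $\psi_n$ by constants, while the denominators tend to infinity.

It therefore suffices to prove Theorems 1 and 2 with $J$ in place of $I$. In Theorem 2 we may also assume that (a) and $a_n>a$ hold for every $n\ge1$.

Put
$$S_n=\{\zeta:\ a_{n+1}\le|E_{n+1}(\zeta)|\le b_{n+1}\}.$$
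This is a vertical strip of width $\Delta_{n+1}$. If $z\in J$, then $z_n\in S_n$ for all $n\ge0$.

**Lemma 1.** *There is an absolute constant $L>1$ with the following property. If $x_k\le|z_k|\le2x_k$ for $1\le k\le n$, and $|z_k-z_k'|\le4$ for $0\le k<n$, then*
$$L^{-n}X_n|z-z'|\ \le\ |z_n-z_n'|\ \le\ L^nX_n|z-z'|.$$

*Proof.* We have $z_k'-z_k=z_k(e^h-1)$, where $h=z'_{k-1}-z_{k-1}$. Since $4<2\pi$, the modulus of $(e^h-1)/h$ is bounded away from $0$ and $\infty$ on $|h|\le4$. Apply this for $k=1,\dots,n$. ∎

## 3. Upper bounds

Assume $\inf a_n>0$. The *code* of $z\in J$ is the sequence $x\in\Pi$ defined by
$$x_n\in\{a_n,2a_n,4a_n,\dots\},\qquad x_n\le|z_n|<2x_n.$$
Let $\Omega_n$ be the finite set of initial words $(x_1,\dots,x_n)$ of codes. For $x\in\Omega_n$, let $J(x)$ be the set of points of $J$ whose code begins with $x$. Summing geometric series gives, for each fixed $t>0$,
$$\sum_{x\in\Omega_n}X_n^{-t}\le C^n(a_1\cdots a_n)^{-t}.\tag{3}$$

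**Lemma 2.** *Let $x\in\Omega_n$ and $A\subset J(x)$. Suppose that $\{z_n:z\in A\}$ lies in a vertical strip of width $d>0$, and put $w=\min(d,x_n)$. Then*
$$N_r(A)\le\frac{C^n}{r}\max\Big(1,\frac{w}{rX_n}\Big)\qquad\text{for }0<r\le1/X_{n-1},\tag{4}$$
$$\mathcal H^{1+t}_\infty(A)\le C^n(d/X_n)^t\qquad\text{for }t>0.\tag{5}$$
*In particular, this applies to $A=J(x)$, with $d=\Delta_{n+1}$ and $w=w_n$.*

*Proof.* Let $z$ range over $A$. For $0\le k<n$, the letter $x_{k+1}$ confines $\operatorname{Re}z_k$ to an interval of length $\log2$. So $z_k$ lies in a fixed rectangle of width $\log 2$ and height $4x_k$, or height $4\pi$ if $k=0$. Cut this rectangle into at most $Cx_k$ pieces of diameter at most 4, or at most $C$ such pieces if $k=0$.

The point $z_n$ lies in a fixed rectangle of width $4w$ and height $4x_n$. Put $\rho=rX_n/(2L^n)$, so that $\rho\le x_n$. Cut this rectangle into at most $25(x_n/\rho)\max(1,w/\rho)$ pieces with sides at most $\rho$.

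If $z,z'\in A$ visit the same pieces at times $0,\dots,n$, Lemma 1 gives $|z-z'|\le2\rho L^n/X_n=r$. The number of sequences of pieces is at most
$$C^nX_{n-1}\,\frac{x_n}\rho\,\max\Big(1,\frac w\rho\Big),$$
which gives (4). Taking $r=w/X_n$ in (4) gives (5). ∎

### Proof of Theorem 1

By (5) and (3), for each $t>0$ and all $n$,
$$\mathcal H^{1+t}_\infty(J)\le C^n\Big(\frac{\Delta_{n+1}}{a_1\cdots a_n}\Big)^t.$$
By hypothesis, the right side tends to 0 along a subsequence. So $\dim_HJ\le1+t$ for every $t>0$. ∎

### The Hausdorff upper bound in Theorem 2

Suppose that $\Delta_{n+1}\le a_n$ for infinitely many $n$. Then (b) shows that Theorem 1 applies. So the dimension is at most 1, which suffices by (1).

Otherwise, (2) applies to $x=(a_n)$, and the asserted upper bound equals 2. ∎

### The packing upper bound in Theorem 2

For $x\in\Omega_n$, the quantity $\log|z_{n+1}|=\log|\lambda_{n+1}|+\operatorname{Re}z_n$ varies by at most $4w_n$ on $J(x)$. Since $w_n$ is bounded below, $x$ has at most $Cw_n$ extensions in $\Omega_{n+1}$. By induction,
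$$\sum_{x\in\Omega_n}\frac1{W_{n-1}}\le C^n.\tag{6}$$

Take $t$ with $\sup_x\limsup_n\psi_n(x)<t\le1$. If there is no such $t$, there is nothing to prove. By (1), $t>0$. The set $J$ is the union, over $M\in\mathbb N$, of the sets
$$J_M=\{z\in J:\ \text{the code of $z$ satisfies }W_n\le MX_n^t\text{ for all }n\ge0\}.$$

Fix $M$ and $0<r<1$. Stop the code of each $z\in J_M$ at the first $n$ with $X_n>1/r$. Then $a_1\cdots a_{n-1}\le X_{n-1}\le1/r$. By (b), this forces $n\le n(r)$, where $n(r)=o(\log(1/r))$ does not depend on $z$.

Each stopped word $x\in\Omega_n$ satisfies
$$W_{n-1}\le MX_{n-1}^t\le Mr^{-t},\qquad \frac{W_n}{rX_n}\le\frac{MX_n^t}{(rX_n)^t}=Mr^{-t}.$$
Thus (4) gives $N_r(J(x))\le C^nMr^{-1-t}/W_{n-1}$. Summing over the stopped words and using (6), we get
$$N_r(J_M)\le Mr^{-1-t}\sum_{n\le n(r)}C^n=r^{-1-t-o(1)}.$$
Hence $\dim_PJ_M\le1+t$ for all $M$, and so $\dim_PJ\le1+t$. ∎

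## 4. Lower bounds

Put $\delta=\min(\Delta,\frac12)$ and $c=\min\big(\frac\delta{10},\frac{1-q}3\big)$. Our choice of $a$ gives $\delta a\ge40$ and $(1-q)a\ge1$.

An *$n$-box* is a rectangle $B=\zeta+[0,\delta]+i[0,\pi]$ contained in $S_n$ for which $R=E_{n+1}(\zeta)$ is real and positive. We call $R$ the *radius* of $B$. It lies in $[a_{n+1},b_{n+1}]$. The box has diameter less than 4, and $E_{n+1}$ maps it onto the half-annulus
$$H(R)=\{\omega:\ R\le|\omega|\le e^\delta R,\ \operatorname{Im}\omega\ge0\}.$$
Note that $e^\delta<2$.

**Lemma 3.** *Let $n\ge1$, $R\ge a_n$ and $w=\min(\Delta_{n+1},R)$. Then $H(R)$ contains a family $\mathcal F_n(R)$ of at least $c^2Rw$ $n$-boxes, at mutual distances greater than 1. The proportion of these boxes that meet any given disc of radius $\rho\ge1$ is at most*
$$\frac{9}{c^2}\cdot\frac\rho R\,\min\Big(1,\frac\rho w\Big).$$

*Proof.* By (a), $S_n$ meets $[-qR,qR]$. So the interval $S_n\cap[-R,R]$ has length
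$$\ell\ge\min\big(\Delta_{n+1},(1-q)R\big)\ge\max\big(\delta,(1-q)w\big).$$
Starting at its left end, place in it as many intervals $[u,u+\delta]$ as possible, with left endpoints 2 apart. Their number $m\ge1$ satisfies $\ell<2m+\delta\le3m$. Hence $m\ge cw$.

For each such $u$ we have $|u|\le R$. So the upward vertical ray from $u$ crosses the annulus $R+4\le|\zeta|\le e^\delta R-4$, in a segment of length at least $\delta R-8$. The points of this ray with $E_{n+1}(\zeta)>0$ are $2\pi$ apart. Since $\delta R\ge40$, the segment contains at least
$$\frac{\delta R-8}{2\pi}-1\ \ge\ \frac{\delta R}{10}\ \ge\ cR$$
of them. Each is the lower left corner of an $n$-box contained in $H(R)$.

Keep $\lceil cw\rceil$ columns, with $\lceil cR\rceil$ boxes in each. The gaps are at least $2-\delta>1$ between columns and at least $\pi$ within a column. A disc of radius $\rho\ge1$ meets at most $3\rho$ columns, and at most $3\rho$ boxes in each column. So the proportion of boxes it meets is at most $\frac{3\rho}{cR}\min\big(1,\frac{3\rho}{cw}\big)$. ∎

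### The measure

Fix a 0-box $B_0\subset\{|\operatorname{Im}z|\le2\pi\}$. Given $B_{n-1}$, call its radius $x_n$, and choose $B_n$ uniformly at random from $\mathcal F_n(x_n)$.

Since $B_n\subset E_n(B_{n-1})$, the sets $\{z:z_k\in B_k\text{ for }0\le k\le n\}$ are nonempty, compact and nested. Different choices of $B_1,\dots,B_n$ give disjoint sets. By Lemma 1 their diameters are at most $4L^n/X_n$, which tends to 0 uniformly by (b).

So the infinite chains $(B_n)$ correspond bijectively to the points of a compact set $K\subset J$. Let $\mu$ be the distribution of the resulting random point of $K$.

### The mass of a disc

Fix $z\in K$, with chain $(B_n)$ and radii $x=(x_n)\in\Pi$. The numbers $r_n=1/(L^nX_n)$ decrease from $r_0=1$ to 0. Let $r_n\le r\le r_{n-1}$, and let $z'\in K\cap D(z,r)$.

Lemma 1 gives, by induction on $k$,
$$|z_k-z_k'|\le r/r_k\qquad(0\le k\le n).$$
The induction continues because $r/r_k\le1$ for $k<n$.

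Boxes in one family are more than 1 apart, so the chain of $z'$ begins with $B_0,\dots,B_{n-1}$. Its next box meets $D(z_n,\rho)$, where $\rho=r/r_n=L^nrX_n\ge1$. Lemma 3 bounds the probability of such a chain:
$$\mu(D(z,r))\le\frac{C^n}{X_{n-1}W_{n-1}}\cdot\frac\rho{x_n}\min\Big(1,\frac\rho{w_n}\Big)\le C^n\frac r{W_{n-1}}\min\Big(1,\frac{rX_n}{w_n}\Big).\tag{7}$$
Since $r\le1/X_{n-1}$, hypothesis (b) gives $C^n=r^{-o(1)}$ as $r\to0$.

### The Hausdorff lower bound

For large $n$, (7) implies
$$\mu(D(z,r))\le C^nr^{1+\phi_n(x)}.$$
Indeed, $\phi_n\le1$ by (1). If $\phi_n\ge0$, use $\min(1,y)\le y^{\phi_n}$ and $(X_n/w_n)^{\phi_n}=W_{n-1}$. If $\phi_n<0$, use $W_{n-1}\ge\delta^n$ and $r\le1$. Therefore
$$\liminf_{r\to0}\frac{\log\mu(D(z,r))}{\log r}\ge1+\liminf_{n\to\infty}\phi_n(x).$$

### The packing lower bound

At $r=r_n$, (7) gives
$$\mu(D(z,r_n))\le\frac{C^n}{X_nW_n}=C^nX_n^{-1-\psi_n(x)}.$$
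Since $\log(1/r_n)\sim\log X_n$, we obtain
$$\limsup_{r\to0}\frac{\log\mu(D(z,r))}{\log r}\ge1+\limsup_{n\to\infty}\psi_n(x).$$

Both estimates hold at every $z\in K$, for its sequence of radii $x\in\Pi$. The mass distribution principle gives the two lower bounds. This completes the proof of Theorem 2. ∎

## 5. No intermediate Hausdorff dimension

We now prove Theorem 3. The idea is that dimension greater than 1 forces two orbits to separate very quickly. The points whose orbits stay between these two in modulus then already form a set of dimension 2. The use of strips narrowed by a power of a logarithm is borrowed from [KU].

We need Frostman's lemma [Ma, Theorem 8.8]: a compact set of Hausdorff dimension greater than $s$ carries a Borel probability measure $\nu$ with $\nu(D(z,r))\le Cr^s$ for all discs. Such a measure satisfies $\nu(A)\le C\mathcal H^s_\infty(A)$ for all Borel sets $A$.

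Suppose $\dim_HI>1$. After deleting initial terms, we may assume that $\dim_HJ>1+t$ for some $t\in(0,1)$. Let $\nu$ be a Frostman measure on $J$ with $s=1+t$, and put $p=2/t>2$.

**Step 1: two orbits that separate quickly.** For $z,z'\in J$, put
$$m_n=\min(|z_n|,|z_n'|),\qquad M_n=\max(|z_n|,|z_n'|),\qquad d_n=\log(M_n/m_n).$$
Then $d_{n+1}=|\operatorname{Re}(z_n-z_n')|\le2M_n$. Consider the closed sets
$$G_n=\{(z,z')\in J\times J:\ d_{n+1}\le n|z_n|(2+d_n)^{-p}\}.$$

Fix $z'\in J$ and $x\in\Omega_n$, and put $h=1+\big|\log(x_n/|z_n'|)\big|$. If $z\in J(x)$, then $h\le2+d_n$. If also $(z,z')\in G_n$, then $z_n$ lies in the vertical strip of width $4nx_nh^{-p}$ centred at $z_n'$. By (5), the set of such $z$ has $\nu$-measure at most $C^nX_{n-1}^{-t}h^{-2}$.

The sum of $h^{-2}$ over $x_n\in\{a_n,2a_n,\dots\}$ is bounded by an absolute constant. Summing over the other letters by (3), and integrating in $z'$, gives
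$$(\nu\times\nu)(G_n)\le C^n(a_1\cdots a_{n-1})^{-t}.$$
This is summable by (b). By the Borel–Cantelli lemma and symmetry, there is a pair such that both $(z,z')$ and $(z',z)$ belong to only finitely many $G_n$. For this pair,
$$d_{n+1}>nM_n(2+d_n)^{-p}\qquad\text{for all large }n.\tag{8}$$
Since $d_{n+1}\le2M_n$, it follows that $d_n\to\infty$.

**Step 2: annuli between the two orbits.** For large $n$, define
$$a_n'=m_n(2+d_n)^p,\qquad b_n'=M_n(2+d_n)^{-p}.$$
For the finitely many remaining $n$, put $a_n'=1$ and $b_n'=3$. Then $a_n'\to\infty$, and
$$\Delta_n'=\log(b_n'/a_n')=d_n-2p\log(2+d_n)\sim d_n\to\infty.$$
So the primed sequences satisfy (b), (c) and (d). Also $[a_n',b_n']\subset[a_n,b_n]$ for large $n$, so the corresponding set $I'$ is contained in $I$.

To check (a), take the strip bounded by the vertical lines through $z_n$ and $z_n'$. The strip $S_n'$ of the primed sequences is obtained by moving each side inwards by $p\log(2+d_{n+1})$. One of the two original lines is within $m_n$ of the origin. Since $d_{n+1}\le2m_ne^{d_n}$, we get
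$$\operatorname{dist}(0,S_n')\le m_n+p\log(2+2m_n)+pd_n=o(a_n').$$
The last step uses $\inf m_n>0$, $d_n\to\infty$ and $p>1$. Thus $S_n'$ meets $[-a_n'/2,a_n'/2]$ for large $n$, which is (a) with $q=\frac12$.

Finally, (8) gives $\Delta'_{n+1}\ge d_{n+1}/2\ge b_n'$ for large $n$. By (2), applied to the primed sequences, $\phi_n(x)\to1$ for every $x\in\prod[a_n',b_n']$. Theorem 2 gives $\dim_HI'=2$, and hence $\dim_HI=2$.

Under (a)–(d), Theorem 2 and (1) also give $\dim_HI\ge1$. So in that case $\dim_HI\in\{1,2\}$. ∎
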